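# Central amalgams and graph products of C\*-algebras: residual finite-dimensionality and the lifting property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korchagin proved that amalgamated free products of commutative C\*-algebras are residually finite-dimensional (RFD). We show that his theorem survives the addition of commutation relations along a graph exactly when the graph has no induced square. We also give a necessary and sufficient condition for a central amalgamated free product of arbitrary unital C\*-algebras to be RFD, and extend it to graph products. As an application, the full C\*-algebra of a right-angled Artin group with no induced square is RFD and has the lifting property. This answers the RFD and lifting parts of a question of Fournier-Facio and Willett.

## 1. Introduction

Algebras, homomorphisms and representations are unital unless stated otherwise, and "ucp" means unital completely positive. A C\*-algebra is *RFD* if its finite-dimensional representations separate points. It has the *lifting property* (LP) if every ucp map from it to a quotient $D/J$ lifts to a ucp map into $D$.

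Let $\Gamma$ be a simple graph, with adjacency written $v\sim w$. Call $\Gamma$ *square-free* if it has no induced 4-cycle. Let $A_v$, $v\in\Gamma$, be C\*-algebras with a common central subalgebra $C=C(Z)$. The *amalgamated graph product* $\Gamma_C(A_v)$ is the universal C\*-algebra generated by copies of the $A_v$ which agree on $C$, subject to $[A_v,A_w]=0$ for $v\sim w$. We omit $C$ when $C=\mathbb C$. A graph without edges gives the full amalgamated free product.

The *fibre* $A_v(z)$ at $z\in Z$ is the quotient of $A_v$ by the ideal generated by $C_0(Z\setminus\{z\})$. We write $a(z)$ for the image of $a$ in it.

### Known results

Exel and Loring [EL] proved that free products of RFD algebras are RFD. Korchagin [Kor] proved that $A*_CB$ is RFD when $A$ and $B$ are separable and commutative. For central $C$, Courtney and Shulman [CS] extended this to separable algebras all of whose quotients are RFD, and Chirvasitu [Chi] to algebras all of whose fibres are RFD. Shulman [Shu] and Chirvasitu [Chi] treated central amalgams $G_1*_HG_2$ of amenable groups with $G_i$ and $G_i/H$ residually finite. In that case the fibres are RFD over a dense set. Shulman also showed that a central amalgam of RFD algebras need not be RFD.

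For graphs with edges, the basic example is $\Gamma(C(\mathbb T))=C^*(A_\Gamma)$, where $A_\Gamma$ is the right-angled Artin group. The square gives $C^*(\mathbb F_2\times\mathbb F_2)$. This algebra is not RFD, by the negative solution of the Connes embedding problem [JNVWY] and Kirchberg's work (see [Oz]). It also fails the local lifting property (LLP) [Roy, Ioa, Ma].

Fournier-Facio and Willett [FW] proved that $C^*(A_\Gamma)$ is RFD and has the LP when $\Gamma$ is chordal. They asked about square-free graphs [FW, Question 1.7], noting that even the pentagon was open.

### New results

**Theorem A.** *For a graph $\Gamma$, finite or infinite, the following are equivalent.*

1. *$\Gamma$ is square-free.*
2. *$\Gamma_C(A_v)$ is RFD for all commutative C\*-algebras $A_v\supseteq C$.*

Korchagin's theorem is the separable case with two vertices and no edge.

For noncommutative algebras we give an exact criterion. A *partner of $v$ at $z$* is a vertex $w\ne v$, not adjacent to $v$, with $A_w(z)\neq\mathbb C$.

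**Theorem B.** *Let $\Gamma$ be finite and square-free. Assume that for each $v$, either $A_v$ is nuclear, or the neighbours of $v$ are pairwise adjacent and carry nuclear algebras. Then $\Gamma_C(A_v)$ is RFD if and only if the following holds.*

> $(\star)$ *Let $z\in Z$, and let $F_v\subset\{a\in A_v:a(z)\ne0\}$ be finite sets, with $|F_v|\le1$ whenever $v$ has no partner at $z$. Then there are a single point $y\in Z$ and nonzero finite-dimensional representations $\theta_v$ of $A_v$, factoring through $A_v(y)$, such that $\theta_v(a)\neq0$ for all $v$ and all $a\in F_v$.*

The nuclearity assumption is vacuous if $\Gamma$ has no edges. Thus Theorem B characterizes when $A*_CB$ is RFD for arbitrary $A,B$ and central $C$. If all fibres are RFD, then $(\star)$ holds with $y=z$. Section 6 gives an example where $(\star)$ holds although no fibre is RFD.

**Theorem C.** *If $\Gamma$ is finite and square-free and the $A_v$ are separable and nuclear, then $\Gamma(A_v)$ has the LP.*

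**Corollary D.** *For a finite graph $\Gamma$, each of the properties RFD, LP and LLP holds for $C^*(A_\Gamma)$ if and only if $\Gamma$ is square-free. The full C\*-algebra of every word-hyperbolic right-angled Coxeter group is RFD and has the LP.*

The necessity of square-freeness in Theorem A and Corollary D comes from the cited results on $\mathbb F_2\times\mathbb F_2$; the sufficiency is new. The question in [FW] also concerns the stronger property FD, which requires representations with finite image. We do not settle that part.

The main idea is to encode representations by finite Gram matrices indexed by the cliques of $\Gamma$. The commutation relations become formulas expressing some entries in terms of others. When $\Gamma$ is square-free these formulas never conflict, so such matrices can be lifted.

### Standard tools

We use the following published facts. See [BO] for background.

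**(S1)** The cone over a separable C\*-algebra is quasidiagonal [Voi]. Hence its unitization embeds unitally in some $\prod M_{d_n}/\bigoplus M_{d_n}$.

**(S2)** $C^*(\mathbb F_\infty)$ has the LP [Kir]. For separable $B$, the liftable ucp maps $B\to D/J$ form a point-norm closed set [Arv]. Hence a separable $B$ has the LP if $\mathrm{id}_B$ is a point-norm limit of compositions of ucp maps $B\to B'\to B$ in which $B'$ has the LP.

**(S3)** If $\pi$ is a representation of a nuclear algebra $A$, then $\pi(A)''$ and $\pi(A)'$ are semidiscrete [BO]. That is, their identity maps are point-ultraweak limits of compositions of ucp maps through matrix algebras.

**(S4)** If $\gamma_v:A_v\to M$ are ucp maps whose ranges commute for adjacent vertices, they have a common ucp extension $\Gamma(A_v)\to M$ [Atk, Theorem 3.1].

**(S5)** A ucp map that agrees with a homomorphism on each member of a generating family of C\*-subalgebras equals that homomorphism. This follows from the multiplicative domain theorem.

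## 2. Admissible matrices

In this section $\Gamma$ is finite, the $G_v$ are finite groups, and $G$ is their graph product. Thus $C^*(G)=\Gamma(C^*(G_v))$.

Let $\mathcal K$ be the set of cliques of $\Gamma$, including $\emptyset$. For $\sigma\in\mathcal K$ put $G_\sigma=\prod_{v\in\sigma}G_v$, and write
$$\mathbb C^N=\bigoplus_{\sigma\in\mathcal K}\ell^2(G_\sigma).$$
Let $e_\sigma\in M_N$ be the projection onto the summand $\ell^2(G_\sigma)$. Let $\lambda_\sigma$ be the left regular representation on that summand, extended by zero. Put
$$E_\alpha=\sum_{\sigma\supseteq\alpha}e_\sigma\quad(\alpha\in\mathcal K),\qquad u_j(g)=\sum_{\sigma\ni j}\lambda_\sigma(g)\quad(g\in G_j).$$
In subscripts we abbreviate $\{j\}$ to $j$ and $\{j,k\}$ to $jk$. For a vertex $j$ and a clique $\tau$, define the clique
$$j\cdot\tau=\{j\}\cup\{k\in\tau:k\sim j\}.$$

Let $D$ be a C\*-algebra and let $K\in M_N(D)$ be positive and invertible. Write $K_{\sigma\tau}=e_\sigma Ke_\tau$. Let $R_\alpha$ be the inverse of $E_\alpha KE_\alpha$ in the corner $E_\alpha M_N(D)E_\alpha$. Then
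$$R_\alpha KE_\beta=E_\beta,\qquad R_\beta KR_\alpha=R_\beta\qquad(\alpha\subseteq\beta).\tag{1}$$

Call such a $K$ *admissible* if, for all $\sigma,\tau\in\mathcal K$,
$$\lambda_\sigma(g)K_{\sigma\tau}=K_{\sigma\tau}\lambda_\tau(g)\qquad(g\in G_{\sigma\cap\tau}),\tag{E}$$
$$K_{\sigma\tau}=e_\sigma KR_{j\cdot\tau}Ke_\tau\qquad(j\in\sigma).\tag{M}$$

By (1), condition (M) is automatic if $j\in\tau$, since then $j\cdot\tau=\tau$. It is also automatic if $j\cdot\tau\subseteq\sigma$. So it needs to be checked only when
$$j\in\sigma\setminus\tau\ \text{ and }\ j\text{ has a neighbour in }\tau\setminus\sigma.\tag{2}$$
The identity matrix is admissible, and homomorphisms $D\to D'$ preserve admissibility.

One should think of $K$ as a new inner product. In the next lemma, $G_j$ acts by $u_j$ on the range of $E_j$, and trivially on its orthogonal complement for that inner product.

**Lemma 1.** *If $K$ is admissible, the formulas*
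$$\rho_K(g)=1+K^{1/2}\bigl(u_j(g)-E_j\bigr)R_jK^{1/2}\qquad(g\in G_j)$$
*define a homomorphism $\rho_K:C^*(G)\to M_N(D)$. For a homomorphism $\Phi:D\to D'$, applied entrywise, $\Phi\circ\rho_K=\rho_{\Phi(K)}$.*

*Proof.* If $j\in\alpha$, then $u_j(g)$ commutes with $E_\alpha$ and, by (E), with $E_\alpha KE_\alpha$. Hence it commutes with $R_\alpha$. The element $W=K^{1/2}R_j^{1/2}$ satisfies $W^*W=E_j$, and
$$\rho_K(g)=Wu_j(g)W^*+(1-WW^*).$$
So $\rho_K$ is a unitary representation of each $G_j$.

Let $j\sim k$. We claim that
$$R_jKR_k=R_{jk}.\tag{3}$$
Summing (M) over $\sigma\ni j$ and multiplying on the left by $R_j$ gives $R_jKe_\tau=R_{j\cdot\tau}Ke_\tau$. If $k\in\tau$, then $j\cdot\tau\supseteq\{j,k\}$. Therefore
$$R_jKE_k=E_{jk}R_jKE_k.$$
Multiplying this on the left by $R_{jk}K$ and using (1) gives $R_{jk}KE_k=R_jKE_k$. Multiplying on the right by $R_k$ now gives (3).

Take $g\in G_j$ and $h\in G_k$, and put $x=u_j(g)-E_j$ and $y=u_k(h)-E_k$. By (3),
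$$(\rho_K(g)-1)(\rho_K(h)-1)=K^{1/2}xR_jKR_kyK^{1/2}=K^{1/2}xR_{jk}yK^{1/2}.$$
The elements $x,y,R_{jk}$ commute pairwise, so the product in the opposite order is the same. Thus $\rho_K$ respects the relations of $G$. The last assertion follows from the formula. ∎

The next lemma is the only place where square-freeness is used directly.

**Lemma 2.** *Let $\Gamma$ be square-free, let $D_n$ be C\*-algebras, and put $D_\infty=\prod D_n/\bigoplus D_n$. Every admissible $K\in M_N(D_\infty)$ is represented by a bounded sequence of admissible matrices $K^{(n)}\in M_N(D_n)$.*

*Proof.* Let $\mathcal A$ be the $*$-algebra $\prod M_N(D_n)$ modulo the sequences that are eventually zero. It maps onto $M_N(D_\infty)$. By the Neumann series, an element of $E_\beta\mathcal AE_\beta$ is invertible in that corner whenever its image is invertible in the corresponding corner of $M_N(D_\infty)$.

We construct lifts $L_{\sigma\tau}\in e_\sigma\mathcal Ae_\tau$ of $K_{\sigma\tau}$ by downward induction on $|\sigma\cap\tau|$. We require $L_{\tau\sigma}=L_{\sigma\tau}^*$, condition (E), and condition (M) in the cases (2). In this proof $R_\beta$ denotes the inverse of $E_\beta LE_\beta$. It exists as soon as the blocks $L_{\mu\nu}$ with $\mu,\nu\supseteq\beta$ have been defined.

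Fix $\sigma,\tau$, put $\alpha=\sigma\cap\tau$, and suppose all pairs with larger intersection have been treated. Let $\Delta$ be the bipartite graph formed by the edges of $\Gamma$ between $\sigma\setminus\tau$ and $\tau\setminus\sigma$.

*Case 1: $\Delta$ has no edge.* Choose any lift of $K_{\sigma\tau}$, self-adjoint if $\sigma=\tau$. Average it under the maps $X\mapsto\lambda_\sigma(g)X\lambda_\tau(g)^*$, $g\in G_\alpha$. Call the result $L_{\sigma\tau}$, and put $L_{\tau\sigma}=L_{\sigma\tau}^*$. These are lifts satisfying (E), and no instance of (2) arises.

*Case 2: $\Delta$ has an edge.* For an edge $j\sim k$ with $j\in\sigma\setminus\tau$ and $k\in\tau\setminus\sigma$, put
$$X_j=e_\sigma LR_{j\cdot\tau}Le_\tau,\qquad Y_k=e_\sigma LR_{k\cdot\sigma}Le_\tau.$$
Both $j\cdot\tau$ and $k\cdot\sigma$ contain $\alpha\cup\{j,k\}$. For cliques $\mu,\nu\supseteq\alpha\cup\{j,k\}$, each of $\sigma\cap\mu$, $\mu\cap\nu$ and $\nu\cap\tau$ strictly contains $\alpha$. So these expressions, and those below, involve only blocks already defined.

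We show that $X_j=Y_k$. Let $\mu\supseteq j\cdot\tau$. Then $k\in\mu\setminus\sigma$, and
$$e_\sigma Le_\mu=e_\sigma LR_{k\cdot\sigma}Le_\mu.$$
Indeed, if $k$ has a neighbour in $\sigma\setminus\mu$, this is the adjoint of (M) for the earlier pair $(\mu,\sigma)$. Otherwise $k\cdot\sigma\subseteq\mu$, and $R_{k\cdot\sigma}Le_\mu=e_\mu$. Summing over $\mu$ and multiplying on the right by $R_{j\cdot\tau}Le_\tau$ gives
$$X_j=e_\sigma LR_{k\cdot\sigma}LR_{j\cdot\tau}Le_\tau.$$
Interchanging $(\sigma,j)$ with $(\tau,k)$ and taking adjoints gives the same expression for $Y_k$.

Next, all edges of $\Delta$ lie in one connected component. Indeed, let $jk$ and $j'k'$ be disjoint edges of $\Delta$, with $j,j'\in\sigma$ and $k,k'\in\tau$. Then $j,k,k',j'$ is a 4-cycle in $\Gamma$. Since $\Gamma$ is square-free, it has a chord $jk'$ or $j'k$. This chord is an edge of $\Delta$ joining the two given edges.

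Hence all the $X_j$ and $Y_k$ are equal. Define $L_{\sigma\tau}$ to be their common value, and put $L_{\tau\sigma}=L_{\sigma\tau}^*$. The equalities $L_{\sigma\tau}=X_j$ give (M) for $(\sigma,\tau)$, and the equalities $L_{\sigma\tau}=Y_k$ give (M) for $(\tau,\sigma)$. Condition (E) holds because every clique occurring in $X_j$ contains $\alpha$, so every factor intertwines the actions of $G_\alpha$. Finally, $X_j$ lifts $K_{\sigma\tau}$ because $K$ satisfies (M). This completes the induction.

Represent $L$ by a bounded self-adjoint sequence $(K^{(n)})$. Since it lifts a positive invertible element, $K^{(n)}$ is positive and invertible for large $n$. The finitely many identities (E) and (M) hold in $\mathcal A$, so they hold exactly for large $n$. Replace the remaining terms by $1$. ∎

We now construct admissible matrices over $B=C^*(G)$ which approximately recover $\mathrm{id}_B$. We use Haagerup's device of damping by an exponential of a distance [Haa]. Define columns
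$$T_\sigma=|G_\sigma|^{-1/2}\sum_{g\in G_\sigma}\delta_g\otimes g^{-1}\ \in\ \ell^2(G_\sigma)\otimes B\subseteq M_{N,1}(B).$$
They satisfy
$$T_\sigma^*T_\tau=\delta_{\sigma\tau}1,\qquad\lambda_\sigma(g)T_\sigma=T_\sigma g\quad(g\in G_\sigma).\tag{4}$$
For $0\le s<1$ put
$$K(s)=1+\sum_{\sigma\ne\tau}s^{|\sigma\triangle\tau|}\,T_\sigma T_\tau^*\in M_N(B).$$

**Lemma 3.** *Each $K(s)$ is admissible. There are isometries $S(s)\in M_{N,1}(B)$ such that the ucp maps*
$$\psi_s(x)=S(s)^*\rho_{K(s)}(x)S(s)$$
*converge to $\mathrm{id}_B$ in the point-norm topology as $s\to1$.*

*Proof.* Condition (E) follows from (4).

Consider the scalar matrix $\kappa=[s^{|\sigma\triangle\tau|}]_{\sigma,\tau\in\mathcal K}$. It is a principal submatrix of $\bigotimes_{v\in\Gamma}\begin{pmatrix}1&s\\ s&1\end{pmatrix}$, so it is positive and invertible. The elements $T_\sigma T_\tau^*$ are matrix units. The projection $P=\sum_\sigma T_\sigma T_\sigma^*$ commutes with $K(s)$ and with every $e_\sigma$, and $e_\sigma P=T_\sigma T_\sigma^*$. In the corner given by $P$, the element $K(s)$ is the image of $\kappa$. In the corner given by $1-P$, it is the identity. So $K(s)$ is positive and invertible, and it suffices to check (M) for $\kappa$.

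We use the notation $E_\alpha,R_\alpha$ for the scalar matrix $\kappa$ as well. If $j\in\sigma$, then $\sigma\cap\tau\subseteq j\cdot\tau\subseteq\sigma\cup\tau$, so
$$|\sigma\triangle\tau|=|\sigma\triangle(j\cdot\tau)|+|(j\cdot\tau)\triangle\tau|.$$
With $c=s^{|(j\cdot\tau)\triangle\tau|}$, this says $E_j\kappa\delta_\tau=cE_j\kappa\delta_{j\cdot\tau}$. Hence $R_{j\cdot\tau}\kappa\delta_\tau=c\delta_{j\cdot\tau}$, and so $E_j\kappa R_{j\cdot\tau}\kappa\delta_\tau=E_j\kappa\delta_\tau$. This is (M).

Now put $S_\sigma=K(s)^{1/2}T_\sigma$ and $S(s)=S_\emptyset$. Then $S_\sigma^*S_\tau=s^{|\sigma\triangle\tau|}1$. So each $S_\sigma$ is an isometry, and $\|S_\emptyset-S_j\|^2=2-2s$. For $g\in G_j$, equations (1) and (4) give $\rho_{K(s)}(g)S_j=S_jg$. Therefore
$$\|\rho_{K(s)}(g)S_\emptyset-S_\emptyset g\|\le2\sqrt{2-2s}.$$
If $g$ is a product of $\ell$ elements of vertex groups, telescoping gives $\|\psi_s(g)-g\|\le2\ell\sqrt{2-2s}$. The claim follows by linearity and density. ∎

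## 3. Finite-dimensional vertex algebras

**Proposition 4.** *If $\Gamma$ is finite and square-free and the $B_v$ are finite-dimensional, then $\Gamma(B_v)$ is RFD and has the LP.*

*Proof.* We first treat $B=C^*(G)$ as in Section 2. Fix $0<r<1$ and consider the unitized cone
$$\mathcal B_r=\{f\in C([0,r],B):f(0)\in\mathbb C1\}.$$
Since $K(0)=1$, the function $s\mapsto K(s)$ is an admissible element $\mathbf K\in M_N(\mathcal B_r)$. For any homomorphism $\Phi:\mathcal B_r\to\prod D_n/\bigoplus D_n$, Lemmas 1 and 2 applied to $\Phi(\mathbf K)$ give homomorphisms $\rho_n:B\to M_N(D_n)$ such that
$$(\rho_n(x))_n\ \text{ represents }\ \Phi(\rho_{\mathbf K}(x))\qquad(x\in B).\tag{5}$$

*$B$ is RFD.* By (S1), we may take $\Phi$ injective with every $D_n$ a matrix algebra. Suppose $x$ vanishes in all finite-dimensional representations of $B$. Then $\rho_{\mathbf K}(x)=0$ by (5). Evaluating at $r$ gives $\psi_r(x)=0$. Letting $r\to1$ gives $x=0$.

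*$B$ has the LP.* Choose a surjection $q:D\to B$ with $D=C^*(\mathbb F_\infty)$, and let $J=\ker q$. Let $(f_n)$ be an approximate unit of $J$ which is quasicentral in $D$ [Arv]. In $D_\infty=\ell^\infty(D)/c_0(D)$, the element $h=(r(1-f_n))_n$ commutes with $D$ and annihilates $J$. Hence there is a unital homomorphism $\Phi:\mathcal B_r\to D_\infty$ with
$$\Phi(f\otimes q(d))=f(h)d\qquad(f\in C_0(0,r],\ d\in D).$$
Applying $q$ termwise sends $h$ to the scalar $r$, and so turns $\Phi$ into evaluation at $r$. By (5), $q\circ\rho_n\to\rho_{K(r)}$ in the point-norm topology.

Lift $S(r)$ to a contraction $V\in M_{N,1}(D)$, and fix a state $\omega$ on $B$. The maps
$$\varphi_n(x)=V^*\rho_n(x)V+\omega(x)(1-V^*V)$$
are ucp maps $B\to D$, and $q\circ\varphi_n\to\psi_r$. By Lemma 3 and (S2), $B$ has the LP.

*General $B_v$.* Each $B_v$ is spanned by a finite group $G_v$ of unitaries, for example the block-diagonal signed permutation matrices. So we may identify $B_v$ with $p_vC^*(G_v)$ for a central projection $p_v$. Let $Q=\bigotimes_vB_v$, and write $b^{(v)}$ for $b\in B_v$ placed in the $v$-th factor. The unital homomorphisms
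$$B_v\to C^*(G)\otimes Q,\qquad b\mapsto b\otimes1+(1-p_v)\otimes b^{(v)},$$
have commuting ranges for adjacent vertices. They therefore define a homomorphism $\eta:\Gamma(B_v)\to C^*(G)\otimes Q$.

Let $q':C^*(G)\to\Gamma(B_v)$ be the natural quotient map. Then $(q'\otimes\mathrm{id})\eta(x)=x\otimes1$. So $\eta$ is injective and has a ucp left inverse. Since $Q$ is finite-dimensional, $C^*(G)\otimes Q$ is RFD and has the LP. Both properties pass to $\Gamma(B_v)$. ∎

## 4. Proof of Theorem B

Write $\mathcal G=\Gamma_C(A_v)$. The algebra $C$ is central in $\mathcal G$. So in every irreducible representation it acts by evaluation at some $z\in Z$, and the representation factors through the quotient $\Gamma(A_v(z))$.

### Sufficiency

Assume $(\star)$. Let $\pi:\mathcal G\to B(H)$ be irreducible, lying over $z$, and let $\pi_v$ be its restriction to $A_v$. We show that $\pi$ annihilates every element that vanishes in all finite-dimensional representations of $\mathcal G$.

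**Step 1.** *There is a net of points $y_i\in Z$ and finite-dimensional representations $\theta_{v,i}$ of $A_v$, factoring through $A_v(y_i)$, such that*
$$\pi_v(a)\neq0\ \Longrightarrow\ \theta_{v,i}(a)\ne0\ \text{ for all sufficiently large }i.\tag{6}$$

Index the net by tuples $i=(F_v)_v$ of finite sets $F_v\subset A_v\setminus\ker\pi_v$, ordered by inclusion. To apply $(\star)$ we only need to deal with vertices $v$ having no partner at $z$.

For such $v$, each other algebra $\pi(A_w)$ commutes with $\pi(A_v)$, because either $w\sim v$ or $\pi(A_w)=\mathbb C1$. By irreducibility, $\pi(A_v)''$ is a factor. In a factor $M$ we have $xMy\ne0$ for nonzero $x,y\in M$. By weak density, if $F_v=\{a_1,\dots,a_m\}$, there are $b_l\in A_v$ such that $a=a_1b_1a_2\cdots b_{m-1}a_m$ satisfies $\pi_v(a)\ne0$. Replace $F_v$ by $\{a\}$, and apply $(\star)$. A representation that is nonzero on $a$ is nonzero on every $a_l$. This proves Step 1.

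Put $B_{v,i}=\theta_{v,i}(A_v)$. For fixed $i$ the $\theta_{v,i}$ agree on $C$, where they are scalar. They therefore induce a homomorphism
$$\Theta_i:\mathcal G\to\Gamma(B_{v,i}).$$

**Step 2.** *Let $\phi:A_v\to M_d$ be ucp and vanish on $\ker\pi_v$. Given a finite set $F\subset A_v$ and $\varepsilon>0$, for every sufficiently large $i$ there is a ucp map $\phi_i:B_{v,i}\to M_d$ with $\|\phi_i\theta_{v,i}(a)-\phi(a)\|<\varepsilon$ for $a\in F$.*

For any C\*-algebra $A$, completely positive maps $\phi:A\to M_d$ correspond bijectively to positive functionals on $M_d(A)$, by
$$\hat\phi([a_{pq}])=d^{-1}\sum_{p,q}\phi(a_{pq})_{pq}.$$
Our $\hat\phi$ is a state vanishing on $M_d(\ker\pi_v)$. Note that (6) also holds for matrices over $A_v$, by looking at entries.

Fix self-adjoint $x_1,\dots,x_m\in M_d(A_v)$. Put $\xi=(\hat\phi(x_l))_l\in\mathbb R^m$ and
$$\Lambda_i=\{(\omega(\theta_{v,i}(x_l)))_l:\ \omega\text{ a state of }M_d(B_{v,i})\}.$$
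These sets are compact, convex and uniformly bounded.

Let $t\in\mathbb R^m$ be a unit vector, let $x=\sum t_lx_l$, and let $c<\langle t,\xi\rangle=\hat\phi(x)$. Then $\pi_v((x-c)_+)\ne0$. By (6), for large $i$ the spectrum of $\theta_{v,i}(x)$ contains a point above $c$. Thus
$$\liminf_i\ \max_{\zeta\in\Lambda_i}\langle t,\zeta\rangle\ge\langle t,\xi\rangle.$$
The maxima are uniformly Lipschitz in $t$. By compactness of the unit sphere, the inequality holds uniformly in $t$. By convex separation, $\operatorname{dist}(\xi,\Lambda_i)\to0$.

So for every large $i$ there is a completely positive $\phi_i$ such that $\phi_i\theta_{v,i}$ is as close to $\phi$ on $F\cup\{1\}$ as we wish. Conjugating by $\phi_i(1)^{-1/2}$ makes it unital. This proves Step 2.

**Step 3.** If $A_v$ is nuclear, put $\mathcal M_v=\pi(A_v)''$. Otherwise let $\mathcal M_v$ be the commutant of $\bigcup_{w\sim v}\pi(A_w)$. In the second case the hypothesis says that $\mathcal M_v$ is the commutant of a representation of the nuclear algebra $\bigotimes_{w\sim v}A_w$, an empty tensor product being $\mathbb C$.

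By (S3), every $\mathcal M_v$ is semidiscrete, and it contains $\pi(A_v)$. The hypothesis rules out adjacent non-nuclear algebras, so $\mathcal M_v$ and $\mathcal M_w$ commute whenever $v\sim w$.

By semidiscreteness, $\pi_v$ is a point-ultraweak limit of compositions of ucp maps $A_v\to M_d\to\mathcal M_v$ whose first map vanishes on $\ker\pi_v$. Apply Step 2 to these first maps. There are finitely many vertices, so one index $i$ serves for all of them. We obtain a net of indices $i(\nu)$ and ucp maps $\gamma_{v,\nu}:B_{v,i(\nu)}\to\mathcal M_v$ such that
$$\gamma_{v,\nu}\circ\theta_{v,i(\nu)}\to\pi_v\quad\text{point-ultraweakly, for every }v.$$

By (S4), these maps extend to ucp maps $\gamma_\nu:\Gamma(B_{v,i(\nu)})\to B(H)$. Take a point-ultraweak cluster point of $\gamma_\nu\circ\Theta_{i(\nu)}$. It is ucp and agrees with $\pi$ on every $A_v$, so it equals $\pi$ by (S5).

Now suppose $x\in\mathcal G$ vanishes in all finite-dimensional representations. By Proposition 4, $\Theta_i(x)=0$ for every $i$. Hence $\pi(x)=0$. Since $\pi$ was an arbitrary irreducible representation, $x=0$.

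### Necessity

Assume that $\mathcal G$ is RFD, and let $z$ and $F_v$ be as in $(\star)$. It suffices to find a nonzero product $x\in\mathcal G$ of elements of the vertex algebras in which every element of every $F_v$ occurs as a factor. Indeed, some finite-dimensional irreducible representation $\theta$ then has $\theta(x)\ne0$. It lies over a single point $y$, and its restrictions to the $A_v$ satisfy $(\star)$.

Call a word $v_1\cdots v_n$ in the vertices *reduced* if any two occurrences of a vertex $v$ are separated by a vertex different from $v$ and not adjacent to $v$.

*Claim. If $v_1\cdots v_n$ is reduced and each $a_l\in A_{v_l}(z)$ is non-scalar, then $a_1\cdots a_n\ne0$ in $\Gamma(A_v(z))$.*

Represent each $A_v(z)$ on a Hilbert space $H_v$ with a unit vector $\xi_v$ that is not an eigenvector of any $a_l$ with $v_l=v$. Such a pair exists for each $a_l$ separately, and we take direct sums. Let $P_v$ be the projection onto $H_v^\circ=H_v\ominus\mathbb C\xi_v$.

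The algebra $\Gamma(A_v(z))$ acts on the graph product Hilbert space of [CF, §2.1]. This space is the sum of a vacuum line $\mathbb C\Omega$ and of spaces $H_{w_1}^\circ\otimes\dots\otimes H_{w_m}^\circ$, indexed by reduced words up to commutation. By the formulas for the action in [CF, Proposition 2.1], the component of $a_1\cdots a_n\Omega$ of length $n$ is
$$P_{v_1}a_1\xi_{v_1}\otimes\dots\otimes P_{v_n}a_n\xi_{v_n}\ne0.$$
This proves the claim.

Now go through the pairs $(v,a)$ with $a\in F_v$ and $a(z)$ non-scalar. We append them one at a time to a product whose word $\mathbf w$ stays reduced. If $\mathbf wv$ is reduced, append $a$. Otherwise choose a partner $u$ of $v$ at $z$ and an auxiliary element $b\in A_u$ with $b(z)$ non-scalar, and append $ba$.

In the second case a partner exists, because $v$ already occurs in $\mathbf w$. If that occurrence came from $F_v$, then $|F_v|\ge2$, so $v$ has a partner by assumption. If it was auxiliary for a vertex $v'$, then $v'$ is a partner of $v$.

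Also, in the second case the last $v$ in $\mathbf w$ is followed only by neighbours of $v$. So every $u$ in $\mathbf w$ comes before that $v$, and $\mathbf wuv$ is reduced.

Finally, append the remaining elements of the sets $F_v$, whose values at $z$ are nonzero scalars. By the claim, the resulting product has nonzero image in $\Gamma(A_v(z))$. ∎

## 5. Proofs of the remaining results

**Proof of Theorem A.** Let $\Gamma$ be square-free. Every irreducible representation of $\Gamma_C(A_v)$ factors through some $\Gamma(A_v(z))$, and the fibres are commutative. So we may assume $C=\mathbb C$. For finite $\Gamma$, Theorem B applies, since commutative algebras are nuclear and RFD.

For infinite $\Gamma$, choose a character of each $A_v$. For a finite induced subgraph $\Lambda$, applying these characters at the vertices outside $\Lambda$ gives a homomorphism $\Gamma(A_v)\to\Lambda(A_v)$. The compositions $\Gamma(A_v)\to\Lambda(A_v)\to\Gamma(A_v)$ converge pointwise to the identity as $\Lambda$ increases. So the maps to the RFD algebras $\Lambda(A_v)$ separate points.

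Conversely, suppose $\Gamma$ has an induced square. Take $C=\mathbb C$ and $A_v=C(\mathbb T)$. Then $\Gamma(A_v)$ contains $C^*(\mathbb F_2\times\mathbb F_2)$ as a retract, so it is not RFD [JNVWY, Oz]. ∎

**Proof of Theorem C.** By nuclearity, choose ucp maps $A_v\to M_{d(v,n)}\to A_v$ whose compositions converge to the identity in the point-norm topology. By (S4) they extend to ucp maps
$$\Gamma(A_v)\to\Gamma(M_{d(v,n)})\to\Gamma(A_v).$$
The sequence of compositions defines a ucp map from $\Gamma(A_v)$ to $\ell^\infty(\Gamma(A_v))/c_0(\Gamma(A_v))$. It agrees with the constant embedding on each $A_v$, hence everywhere by (S5). So the compositions converge to the identity in the point-norm topology. Now apply Proposition 4 and (S2). ∎

**Proof of Corollary D.** For square-free $\Gamma$, apply Theorems A and C with $A_v=C(\mathbb T)$, and recall that the LP implies the LLP. If $\Gamma$ has an induced square, then $C^*(\mathbb F_2\times\mathbb F_2)$ is a retract of $C^*(A_\Gamma)$. All three properties pass to retracts, and this retract has none of them [JNVWY, Oz, Roy, Ioa].

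A right-angled Coxeter group is word-hyperbolic exactly when its defining graph is square-free [Mou]. Its full C\*-algebra is $\Gamma(\mathbb C^2)$, so Theorems A and C apply. ∎

## 6. An RFD amalgam with no RFD fibre

This example shows that Theorem B goes beyond conditions on individual fibres, even for two free factors.

Enumerate the roots of unity as $q_1,q_2,\dots$. Any two countable dense subsets of $\mathbb T$ are related by a homeomorphism. So we can choose homeomorphisms $h_n$ of $\mathbb T$ carrying $\{q_m:m\ge n\}$ onto the set of all roots of unity.

The C\*-algebra of the discrete Heisenberg group is a continuous field of rotation algebras over $\mathbb T$ [Rie]. Let $J_n$ be its pullback under $h_n$. Thus $J_n(z)$ is the rotation algebra with parameter $h_n(z)$. Put
$$A=C(\mathbb T)1+\bigoplus_nJ_n\subset\prod_nJ_n.$$
Its fibres are $A(z)=\mathbb C1+\bigoplus_nJ_n(z)\subset\prod_nJ_n(z)$.

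For every $z$, some $h_n(z)$ is not a root of unity. Then $J_n(z)$ is simple and infinite-dimensional. So no fibre of $A$ is RFD.

Now take finitely many elements of $A$ that are nonzero at $z$. There is $n_0$ such that each of them is nonzero in some $J_n(z)$ with $n\le n_0$. By continuity, the same holds at a nearby point $y=q_m$ with $m\ge n_0$. The algebras $J_1(y),\dots,J_{n_0}(y)$ are rational rotation algebras, which are RFD. Hence $(\star)$ holds, and $A*_{C(\mathbb T)}A$ is RFD.

## References

[Arv] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977).

[Atk] S. Atkinson, *Graph products of completely positive maps*, J. Operator Theory 81 (2019); arXiv:1706.07389.

[BO] N. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.

[CF] M. Caspers and P. Fima, *Graph products of operator algebras*, J. Noncommut. Geom. 11 (2017); arXiv:1411.2799.

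[Chi] A. Chirvasitu, *Residual finiteness for central pushouts*, arXiv:2002.11232.

[CS] K. Courtney and T. Shulman, *Free products with amalgamation over central C\*-subalgebras*, Proc. Amer. Math. Soc. 148 (2020); arXiv:1809.09134.

[EL] R. Exel and T. Loring, *Finite-dimensional representations of free product C\*-algebras*, Internat. J. Math. 3 (1992).

[FW] F. Fournier-Facio and R. Willett, *The Local Lifting Property, Property FD, and stability of approximate representations*, arXiv:2603.18456.

[Haa] U. Haagerup, *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1979).

[Ioa] A. Ioana, *Failure of the local lifting property for $C^*(\mathbb F_2\times\mathbb F_2)$*, arXiv:2611.36797.

[JNVWY] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, *MIP\* = RE*, arXiv:2001.04383.

[Kir] E. Kirchberg, *Commutants of unitaries in UHF algebras and functorial properties of exactness*, J. Reine Angew. Math. 452 (1994).

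[Kor] A. Korchagin, *Amalgamated free products of commutative C\*-algebras are residually finite-dimensional*, J. Operator Theory 71 (2014); arXiv:1206.4970.

[Ma] Y. Ma, *Failure of the local lifting property for the product of two free groups*, arXiv:2612.03988.

[Mou] G. Moussong, *Hyperbolic Coxeter groups*, Ph.D. thesis, Ohio State University, 1988.

[Oz] N. Ozawa, *About the QWEP conjecture*, Internat. J. Math. 15 (2004).

[Rie] M. Rieffel, *Continuous fields of C\*-algebras coming from group cocycles and actions*, Math. Ann. 283 (1989).

[Roy] J. Roydor, *$C^*(\mathbb F_2\times\mathbb F_2)$ fails the local lifting property*, arXiv:2611.31147.

[Shu] T. Shulman, *Central amalgamation of groups and the RFD property*, arXiv:2001.00052.

[Voi] D. Voiculescu, *A note on quasi-diagonal C\*-algebras and homotopy*, Duke Math. J. 62 (1991).
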